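\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\D}{\mathbb D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Bounded differentials on the unit disk via a barrier argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dai and Li proved that a holomorphic differential on the Poincar\'e disk is bounded exactly when the minimal surface in $SL(r,\mathbb R)/SO(r)$ given by the complete solution of its cyclic or subcyclic Toda system has uniformly negative curvature. We give a short proof of their theorem, with all of its equivalent conditions. The main estimate comes from an explicit barrier and the second derivative test. The only other analytic input is the Cheng--Yau maximum principle.
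\end{abstract}

\maketitle

\section{Introduction}

A theorem of Wan \cite{Wan} says that a harmonic diffeomorphism of the hyperbolic disk $(\D,g_\D)$ is quasiconformal if and only if its Hopf differential is bounded. Benoist and Hulin \cite{BH} found the analogue for cubic differentials, where quasiconformality is replaced by uniformly negative curvature of a hyperbolic affine sphere.

Both results concern Higgs bundles of low rank in the Hitchin section. In rank $r$, a holomorphic $r$-differential on $\D$ defines a cyclic Higgs bundle, and a holomorphic $(r-1)$-differential defines a subcyclic one. The corresponding Toda system has a unique complete solution, which is real. This is due to Li and Mochizuki \cite{LM} in the cyclic case and to Sagman in the subcyclic case (see \cite[Section 3.2]{DL}). The solution determines a harmonic map $f:\D\to N=SL(r,\mathbb R)/SO(r)$. We give a new proof of the following theorem.

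\begin{thm}[Dai--Li \cite{DL}; part of Theorem \ref{main}]\label{intro}
Let $q$ be a holomorphic differential on $\D$ of degree $\nu\in\{r,r-1\}$, with $\nu\ge3$, and let $f:\D\to N$ be the conformal harmonic immersion given by the complete solution. The following conditions are equivalent:
\begin{enumerate}
\item $|q|_{g_\D}$ is bounded;
\item the induced metric $g_f$ is biLipschitz to $g_\D$;
\item the sectional curvature $K^N_\sigma$ of $N$ along the tangent planes of $f$ has a negative upper bound;
\item the curvature of $g_f$ has a negative upper bound.
\end{enumerate}
\end{thm}

\begin{rem}
The condition $\nu\geq3$ means $r\ge3$ in the cyclic case and $r\ge4$ in the subcyclic case. This is the range of the full theorem in \cite[Section 4]{DL}. For a nonzero quadratic differential the map $f$ is not conformal.
\end{rem}

The difficulty is to pass from boundedness to a \emph{uniform} negative curvature bound. The proof in \cite{DL} starts from the inequalities $t_i<1$ of Li--Mochizuki and Sagman, where the $t_i$ are ratios of adjacent terms of the Toda system. It then follows Wan. Exponential volume growth and the Gauss--Bonnet formula bound the total curvature of large balls in auxiliary metrics, and a mean value inequality, which requires Poincar\'e and Sobolev inequalities, makes this bound pointwise. Miyatake's extension to subharmonic weights \cite{Mi} uses the same method. For affine spheres and maximal surfaces, \cite{BH} and \cite{LT} use compactness theorems instead. An analogous equivalence for another family of Higgs bundles appears in \cite{BDL}.

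Our proof rests on one observation. Wherever $t_i$ is close to $1$ or larger, the $i$-th Toda equation says that the unknown $w_i$ is uniformly subharmonic. So $\eta e^{Bw_i}$, with $B$ large and $\eta$ small, is a barrier exactly where one is needed, and the second derivative test gives
\[
\log t_i\le-\eta e^{Bw_i}.
\]
This yields the inequality $t_i<1$ and the uniform gap together. We do not assume the inequalities of Li--Mochizuki and Sagman, and we use no integral estimate, limit of solutions or strong maximum principle. The rank-by-rank Bochner formulas of \cite{DL} reduce to one short computation, which is not needed for Theorem \ref{intro}. We also prove the a priori bounds that \cite{DL} quotes, so that every estimate on the solution is derived here.

\subsection*{Organization of this paper}
Section \ref{tools} contains the barrier lemma. Section \ref{pre} sets up the Toda system. Section \ref{proofs} proves the a priori bounds and the full theorem.

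\section{Main tools}\label{tools}

Write $g=g_\D=4(1-|z|^2)^{-2}|dz|^2$ and $\Delta=\frac14(1-|z|^2)^2\partial_z\partial_{\bar z}$, so that $\Delta\log(1-|z|^2)=-\frac14$. For a smooth positive function $u$, put
\[
Lu=\Delta\log u+\tfrac12 .
\]
The metric $ug$ has curvature $K_{ug}=-2Lu/u$. For smooth positive functions $u_k$ we have
\begin{equation}\label{sum}
\Big(\sum u_k\Big)\,L\Big(\sum u_k\Big)\ge\sum u_k\,Lu_k .
\end{equation}
Indeed, $u\,\partial_z\partial_{\bar z}\log u=\partial_z\partial_{\bar z}u-|\partial_zu|^2/u$, and $|\sum\partial_zu_k|^2/\sum u_k\le\sum|\partial_zu_k|^2/u_k$ by Cauchy--Schwarz.

We quote the Cheng--Yau maximum principle in the following form.

\begin{lem}[\cite{CY}]\label{CY}
Let $\rho g$ be a complete conformal metric on $\D$ with curvature bounded below. If a smooth function $u>0$ satisfies $\rho^{-1}\Delta\log u\ge au-b$ with constants $a,b>0$, then $u\le b/a$.
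\end{lem}

The next lemma is the main step. Summing over a subset of the indices is an idea from the maximum principle for systems in \cite[Lemma 3.1]{DLcyc}, and exponential barriers go back to E.~Hopf. Here the barrier will be built from the solution itself.

\begin{lem}[Barrier lemma]\label{barrier}
For $1\le i\le m$, let $t_i\ge0$ and $v_i$ be bounded smooth functions on $\D$. Let $d_i=\lambda_i(1-t_i)$, where the functions $\lambda_i$ satisfy $\frac14\le\lambda_i\le\Lambda$ for a constant $\Lambda$. Suppose that
\[
\Delta v_i\ge\tfrac14-d_i\quad\text{on }\D,\qquad
\Delta\log t_i\ge-\sum_ja_{ij}d_j\quad\text{on }\{t_i>0\},
\]
where the functions $a_{ij}$ satisfy, for some constants $c_i>0$ and all $j$,
\begin{equation}\label{matrix}
a_{ij}\le0\ \ (i\ne j),\qquad a_{jj}\le4,\qquad \sum_ic_ia_{ij}\ge1 .
\end{equation}
Then $\sup t_i<1$ for every $i$. More precisely,
\[
t_i\le e^{-b_i},\qquad\text{where } b_i=\frac1{8\Lambda}\,e^{32\Lambda(v_i-\sup v_i)} .
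\]
\end{lem}

\begin{proof}
Put $x_i=\log t_i+b_i\in[-\infty,\infty)$. Where $x_i\le0$ we have $d_i\ge0$. Where $x_i>0$, the inequality $1-t_i\le-\log t_i$ gives
\begin{equation}\label{small}
d_i\le\lambda_i(b_i-x_i)\le\Lambda b_i-\tfrac14x_i\le\tfrac18,
\qquad\text{and so}\qquad
\Delta b_i\ge32\Lambda b_i\,\Delta v_i\ge4\Lambda b_i .
\end{equation}

We must show that the bounded continuous function $\Phi=\sum c_i\max(x_i,0)$ vanishes. For $\varepsilon>0$, the function $\Phi+\varepsilon\log(1-|z|^2)$ attains its maximum at some $z_0\in\D$. Let $I=\{i:x_i(z_0)>0\}$. The function $\sum_{i\in I}c_ix_i$ is smooth near $z_0$, is at most $\Phi$, and equals $\Phi$ at $z_0$. Hence, at $z_0$,
\[
\frac\varepsilon4\ \ge\ \sum_{i\in I}c_i\Delta x_i\ \ge\ -\sum_{j=1}^m\alpha_jd_j+4\Lambda\sum_{j\in I}c_jb_j,
\qquad\text{where }\alpha_j=\sum_{i\in I}c_ia_{ij}.
\]
If $j\notin I$, then $\alpha_j\le0\le d_j$, so $-\alpha_jd_j\ge0$. If $j\in I$, then $1\le\alpha_j\le4c_j$ by \eqref{matrix}, so $-\alpha_jd_j\ge\frac14x_j-4\Lambda c_jb_j$ by \eqref{small}. Therefore $\sum_{j\in I}x_j(z_0)\le\varepsilon$, and on all of $\D$,
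\[
\Phi+\varepsilon\log(1-|z|^2)\le\Phi(z_0)\le\varepsilon\max_ic_i .
\]
Letting $\varepsilon\to0$ gives $\Phi=0$. Finally, $\inf b_i>0$ because $v_i$ is bounded.
\end{proof}

\section{Preliminaries on Higgs bundles}\label{pre}

\subsection{Toda system}
Let $q$ be a holomorphic $\nu$-differential on $\D$ with $\nu\ge3$, where $\nu=r$ (the cyclic case) or $\nu=r-1$ (the subcyclic case). Put $n=\lfloor r/2\rfloor$. Let $\mathcal K$ be the canonical bundle and $E=\bigoplus_{i=1}^r\mathcal K^{(r+1-2i)/2}$. The Higgs field $\phi$ has the entry $1$ in each position $(i+1,i)$ and the entry $q$ in position $(1,\nu)$. In the subcyclic case it also has $q$ in position $(2,r)$. All other entries vanish.

Consider a diagonal metric $h=\bigoplus e^{w_i}g^{-(r+1-2i)/2}$ which is \emph{real}, that is, $w_{r+1-i}=-w_i$. The squared norms of the entries of $\phi$ are
\[
f_0=|q|_g^2\,e^{w_1-w_\nu},\qquad f_i=e^{w_{i+1}-w_i}=f_{r-i}\quad(1\le i\le r-1).
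\]
We view the entries as weighted arrows between the indices $1,\dots,r$. The arrow $i\to i+1$ has weight $f_i$. The arrow $\nu\to1$ has weight $f_0$, as does the arrow $r\to2$ in the subcyclic case. Let $F$ be the sum of all the weights, and let $d_i$ be the total weight leaving $i$ minus the total weight entering $i$. Hitchin's equation for $h$ is the Toda system
\begin{equation}\label{toda}
\Delta w_i=\frac{r+1-2i}4-d_i,\qquad 1\le i\le r .
\end{equation}
A solution is \emph{complete} if the metrics $g_i=f_ig$, $1\le i\le r-1$, are complete. From now on we fix a complete real solution.

We have $d_{r+1-i}=-d_i$. In particular, $d_{n+1}=-d_n$ for even $r$ and $d_{n+1}=0$ for odd $r$. For $1\le i\le n$, let $p_i$ be the weight entering $i$. Thus $p_i=f_{i-1}$, except that $p_2=f_0+f_1$ in the subcyclic case. Setting $t_i=p_i/f_i$, we have
\[
d_i=f_i-p_i=f_i(1-t_i),\qquad 1\le i\le n .
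\]

Away from the zeros of $q$ we have $\Delta\log|q|_g^2=-\nu/2$. So \eqref{toda} gives
\begin{equation}\label{arrow}
Lu=d_a-d_b\qquad\text{for each arrow $a\to b$ of weight $u$, wherever $u>0$.}
\end{equation}
We will apply \eqref{sum} and \eqref{arrow} to positive sums that include $f_0$. The resulting inequalities extend across isolated zeros of $q$ by continuity. If $q\equiv0$, one simply omits $f_0$. For example, the sum of $u(d_a-d_b)$ over all arrows is $|d|^2:=\sum_{i=1}^rd_i^2$, so
\begin{equation}\label{LF}
LF\ge|d|^2/F .
\end{equation}

\subsection{The harmonic map}
Give $N$ the metric induced by the Killing form, with norm $\|Z\|^2=2r\tr(ZZ^*)$. The scale plays no role in the theorem. Write $g=\tilde g|dz|^2$, and write $\phi=A\,dz$ in a unitary frame adapted to the splitting of $E$. Then
\[
\tr(AA^*)=\tilde gF,\qquad [A^*,A]=\tilde g\diag(d_1,\dots,d_r),\qquad \tr A^2=0,
\]
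the last because $\nu\ge3$. Up to sign, $df$ sends the coordinate vectors to $X=A+A^*$ and $Y=\sqrt{-1}(A-A^*)$. These are orthogonal and have squared norm $4r\tilde gF$. Their span has sectional curvature $-\|[X,Y]\|^2/(\|X\|^2\|Y\|^2)$, and $[X,Y]=2\sqrt{-1}[A^*,A]$. Thus
\begin{equation}\label{geom}
g_f=4rF\,g,\qquad K^N_\sigma=-\frac{|d|^2}{2rF^2},\qquad K_{g_f}=-\frac{LF}{2rF}\le K^N_\sigma ,
\end{equation}
where the inequality is \eqref{LF}.

\section{Bounded differentials and harmonic maps}\label{proofs}

\subsection{A priori bounds}
The following bounds are known; see \cite{LM} and \cite[Section 4.2]{DL}. We derive them by the method of Simpson's main estimate \cite{Si}. The letters $c,C$ denote positive constants depending only on $r$.

\begin{lem}\label{apriori}
For $1\le i\le n$ we have $\frac14\le f_i\le F\le Cf_i$. Moreover,
\[
|q|_g^{2/\nu}\le F\le C\big(1+\sup|q|_g^{2/\nu}\big).
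\]
\end{lem}

\begin{proof}
Let $\mu=\min_{0\le j\le n}f_j$. For each such $j$, the difference $f_j-(d_1+\dots+d_j)$ equals $f_0$ or $2f_0$. Hence $F\le C(\mu+|d|)$, and so $F^2\le2C^2(\mu F+|d|^2)$. By \eqref{LF},
\begin{equation}\label{simpson}
LF\ge cF-\mu .
\end{equation}
Since $|q|_g^2=f_0f_1\cdots f_{\nu-1}$, we have $\mu\le|q|_g^{2/\nu}\le F$. If $q$ is bounded, \eqref{simpson} and Lemma \ref{CY} with $\rho=1$ give the stated upper bound for $F$.

Next let $1\le i\le n$. We have $Lf_i=d_i-d_{i+1}\le2f_i$. Indeed, $d_i\le f_i$ and $-d_{i+1}\le f_i$, except when $i=1$ in the subcyclic case, where $d_1-d_2=2f_1-f_2$. So the complete metric $g_i$ has curvature at least $-4$, and
\[
\frac1{f_i}\Delta\log\frac1{f_i}\ge\frac1{2f_i}-2,\qquad
\frac1{f_i}\Delta\log\frac F{f_i}\ge c\,\frac F{f_i}-3 ,
\]
where the second inequality uses \eqref{simpson} and $\mu\le f_i$. Lemma \ref{CY} with $\rho=f_i$ gives $1/f_i\le4$ and $F/f_i\le3/c$.
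\end{proof}

\subsection{The main theorem}
We keep the numbering of the conditions in \cite{DL}.

\begin{thm}\label{main}
Consider the complete real solution of \eqref{toda}, with $r\ge3$ in the cyclic case and $r\ge4$ in the subcyclic case. The following conditions are equivalent, where $(8)$ is included only when $r\ge6$, or when $r=4$ in the cyclic case.
\begin{itemize}
\item[$(1)$] $|q|_g$ is bounded.
\item[$(2)$] $w_1,\dots,w_n$ are bounded.
\item[$(3)$] $g_i$ is biLipschitz to $g$ for every $i\in\{1,\dots,n\}$.
\item[$(3')$] $g_i$ is biLipschitz to $g$ for some $i\in\{1,\dots,n\}$.
\item[$(4)$] $g_f$ is biLipschitz to $g$.
\item[$(5)$] $\sup K_{g_f}<0$.
\item[$(6)$] $\sup K^N_\sigma<0$.
\item[$(7)$] $\sup t_i<1$ for every $i\in\{1,\dots,n\}$.
\item[$(7')$] $\sup t_i<1$ for some $i\in\{1,\dots,n\}$.
\item[$(8)$] $\sup K_{g_{n-1}}<0$.
\item[$(9)$] $\sup K_{g_n}<0$.
\end{itemize}
\end{thm}

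Theorem \ref{intro} is the equivalence of (1), (4), (6) and (5). In \cite{DL}, condition $(7')$ is stated with $2\le i\le n$. For $n\geq2$ that version lies between (7) and our $(7')$, so it is covered as well.

\begin{proof}
\emph{Step 1: $(1)$, $(2)$, $(3)$, $(3')$ and $(4)$ are equivalent.}
By Lemma \ref{apriori} and \eqref{geom}, each of (1), (3), $(3')$ and (4) says that $F$ is bounded. Since $w_{n+1}$ is $-w_n$ or $0$, the vector $(\log f_1,\dots,\log f_n)$ is an invertible linear function of $(w_1,\dots,w_n)$. So (2) and (3) are equivalent.

\smallskip
\emph{Step 2: these conditions imply $(7)$.}
By \eqref{arrow}, $Lp_1=d_\nu-d_1$ and $Lp_i=d_{i-1}-d_i$ for $2\le i\le n$. The one exception is $p_2$ in the subcyclic case, where \eqref{sum} gives
\begin{equation}\label{p2}
p_2\,Lp_2\ge f_0(-d_2-d_1)+f_1(d_1-d_2)=d_1^2-p_2d_2,\qquad\text{so}\quad Lp_2\ge-d_2 .
\end{equation}
Subtracting $Lf_i=d_i-d_{i+1}$, we obtain, wherever $t_i>0$,
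\[
\Delta\log t_i\ \ge\
\begin{cases}
-3d_1+d_2&\text{if $i=1$, cyclic case},\\
-2d_1&\text{if $i=1$, subcyclic case},\\
-2d_2+d_3&\text{if $i=2$, subcyclic case},\\
d_{i-1}-2d_i+d_{i+1}&\text{otherwise}.
\end{cases}
\]
Substitute $d_{n+1}=-d_n$ or $0$. The right side becomes $-\sum_{j=1}^na_{ij}d_j$ for a tridiagonal matrix with diagonal entries in $\{2,3\}$ and other entries in $\{0,-1\}$. Condition \eqref{matrix} holds with $c_i=i(n+1-i)$, because $c_0=c_{n+1}=0$ and
\[
\sum_ic_ia_{ij}\ge2c_j-c_{j-1}-c_{j+1}=2 .
\]
For $1\le i\le n$, the functions $w_i$, $f_i$ and $t_i$ are bounded, $f_i\ge\frac14$, and $\Delta w_i\ge\frac14-d_i$ by \eqref{toda}. Lemma \ref{barrier} with $v_i=w_i$ and $\lambda_i=f_i$ gives (7).

\smallskip
\emph{Step 3: $(7)\Rightarrow(9)\Rightarrow(7')\Rightarrow(6)\Rightarrow(5)\Rightarrow(4)$.}
The curvature $K_{g_n}=-2(d_n-d_{n+1})/f_n$ equals $-4(1-t_n)$ for even $r$ and $-2(1-t_n)$ for odd $r$. This gives the first two implications. If $t_i\le1-\delta$ with $\delta>0$, then $|d|\ge\delta f_i\ge\delta F/C$ by Lemma \ref{apriori}, so (6) follows from \eqref{geom}. The inequality in \eqref{geom} gives $(6)\Rightarrow(5)$. If $K_{g_f}\le-\delta$, then $\Delta\log F\ge2r\delta F-\frac12$, so $F$ is bounded by Lemma \ref{CY}.

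All the conditions other than (8) are now equivalent, and Theorem \ref{intro} is proved.

\smallskip
\emph{Step 4: condition $(8)$.}
Put $k=n-1$. In the ranks considered we have $p_n=f_k$. Set
\[
S=p_k+f_n,\qquad t=\frac S{2f_k},\qquad D=Lf_k=d_k-d_n=2f_k(1-t).
\]
Then $K_{g_k}=-4(1-t)$, so (8) says that $\sup t<1$. If $t\le1-\delta$, then $|d|\ge D/2\ge\delta f_k\ge\delta F/C$, which gives (6).

Conversely, assume the other conditions. By (7), $d_1,\dots,d_n$ are positive. Let $\kappa=2$ if $r=4$, and $\kappa=1$ if $r\geq6$. Then \eqref{arrow} and \eqref{p2} give $Lp_k\ge-\kappa d_k$ and $Lf_n\ge\kappa d_n$. Since $f_n=f_k+d_n$ and $p_k=f_k-d_k$, inequality \eqref{sum} yields
\[
S\,LS\ge\kappa(f_nd_n-p_kd_k)=\kappa(d_n^2+d_k^2-f_kD)\ge-\kappa f_kD .
\]
Hence
\[
\Delta\log t\ge-\Big(1+\frac{\kappa f_k}S\Big)D,\qquad \Delta(-\log f_k)=\tfrac12-D .
\]
The coefficient in parentheses lies in $[1,3]$, because $f_k\le f_n\le S$. Lemma \ref{barrier} with $m=1$, $c_1=1$, $v_1=-\log f_k$ and $\lambda_1=2f_k$ gives $\sup t<1$.
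\end{proof}

\begin{rem}
The proof is effective. Suppose that $M=2+\sup|q|_g^{2/\nu}$ is finite. By Lemma \ref{apriori}, we have $|w_i|\le C\log M$ and may take $\Lambda=CM$ in Step 2. The explicit bound in Lemma \ref{barrier} then gives, for a larger $C=C(r)$,
\[
t_i\le1-e^{-CM\log M},\qquad K_{g_f}\le K^N_\sigma\le-e^{-CM\log M}.
\]
\end{rem}

\end{document}
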